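\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{enumerate}

\newcommand{\MM}{{\cal M}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dyw}{div}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{On the concentrated part of a measure\\ for parabolic capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
{\small
Let $\mu=f+\dyw G+g_t$ be a bounded signed measure on a cylinder $Q=(0,T)\times\Omega$, $\Omega\subset\BR^d$, with $f,G,g$ integrable, and let $p>1$. Klimsiak and Rozkosz proved that $\mu$ vanishes on sets of zero parabolic $p$-capacity if $G\in (L^{p'}(Q))^d$ and $g\in L^p(0,T;W^{1,p}_0(\Omega)\cap L^2(\Omega))$. We allow $G$ and $g$ to have infinite energy. We assume only that the truncation of $g$ at height $k$ is $O(k^\alpha)$ in $L^p(0,T;W^{1,p}(\Omega))$ and that $G\ind_{\{|g|\le k\}}$ is $O(k^{1-\alpha})$ in $L^{p'}$, where $0<\alpha<\min\{1,1/p'+1/d\}$. We prove that the part of $\mu$ concentrated on a set of zero capacity is then the weak${}^*$ limit of $-k^{-1}\mbox{sign}(g)\ind_{\{k<|g|<2k\}}G\cdot\nabla g$. This gives a necessary and sufficient condition for $\mu$ to be diffuse. In particular, $\mu$ is diffuse if either $O$ is replaced by $o$, and this growth condition is sharp for every $p>1$.}

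\section{Introduction}
\label{sec1}

Fix $T>0$, $p>1$ and a bounded open set $\Omega\subset\BR^d$, and write $Q=(0,T)\times\Omega$. Put $V=W^{1,p}_0(\Omega)\cap L^2(\Omega)$. Following \cite{DPP,Pi}, we assign to an open set $U\subset Q$ the parabolic $p$-capacity
\[
\capa_p(U)=\inf\big\{\|u\|_{L^p(0,T;V)}+\|u_t\|_{L^{p'}(0,T;V')}:\ u\ge\ind_U\mbox{ a.e.}\big\},
\]
and to a Borel set the infimum of the capacities of its open supersets. We write $\MM_b(Q)$ for the bounded signed Radon measures on $Q$ and $\|\cdot\|_{TV}$ for the total variation norm. A measure is \emph{diffuse} if it vanishes on all Borel sets of zero capacity, and \emph{concentrated} if it is carried by one such set. Every $\mu\in\MM_b(Q)$ splits uniquely as $\mu=\mu_d+\mu_c$ with $\mu_d$ diffuse and $\mu_c$ concentrated (see \cite{FST}).

By a theorem of Droniou, Porretta and Prignet \cite[Theorem 2.28]{DPP}, a diffuse measure can be written, in the sense of distributions, as
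\begin{equation}
\label{eq1.1}
\mu=f+\dyw G+g_t
\end{equation}
with $f\in L^1(Q)$ and
\begin{equation}
\label{eq1.2}
G\in(L^{p'}(Q))^d,\qquad g\in L^p(0,T;V).
\end{equation}
The stationary version of this theorem and its converse are in Boccardo, Gallou\"et and Orsina \cite{BGO}. The parabolic converse was proved for bounded $g$ by Petitta, Ponce and Porretta \cite{PPP}. Klimsiak and Rozkosz \cite[Theorem 2.6]{KR} removed the boundedness assumption: every $\mu\in\MM_b(Q)$ satisfying (\ref{eq1.1}) and (\ref{eq1.2}) is diffuse. In \cite{KR2} they extended the case $p=2$ to Dirichlet forms.

Condition (\ref{eq1.2}) says that the decomposition has finite energy. The most natural decompositions often do not. A solution of
\begin{equation}
\label{eq1.3}
u_t-\Delta_pu=\mu,\qquad \Delta_pu=\dyw(|\nabla u|^{p-2}\nabla u),
\end{equation}
yields (\ref{eq1.1}) with $g=u$ and $G=-|\nabla u|^{p-2}\nabla u$, and its energy may be infinite even for $\mu\in L^1(Q)$. What is available for all bounded measures is the a priori estimate (see \cite{BG})
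\begin{equation}
\label{eq1.4}
\|T_k(u)\|^p_{L^p(0,T;W^{1,p}(\Omega))}\le Ck,\quad k\ge1,
\end{equation}
where $T_k(s)=\max\{-k,\min\{s,k\}\}$. One would therefore like to decide whether $\mu$ is diffuse from a decomposition that satisfies only an estimate of this kind.

For suitable solutions, $\mu_c$ is known to be determined by the energy at high levels. In the elliptic case this is the reconstruction formula of Dal Maso, Murat, Orsina and Prignet \cite{DMOP} for renormalized solutions. De Filippis, Kuusi and Mingione \cite{DKM} recently extended it to all limits of approximations for a class of elliptic operators with $p>2$. Parabolic renormalized solutions, whose definition includes a relation of this type, were constructed in \cite{Pe,PP}. Along sequences of solutions of (\ref{eq1.3}) with mollified data, the formula is proved in \cite[Proposition 5]{PP} for positive $\mu$, and in \cite[Lemma 2.5]{KR} for signed data of finite energy.

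In this note we prove the formula for signed measures and for decompositions of infinite energy, with no relation between $G$ and $\nabla g$ and no approximation or renormalization hypothesis. Let
\begin{equation}
\label{eq1.5}
0<\alpha<\min\Big\{1,\ \frac1{p'}+\frac1d\Big\}.
\end{equation}
Suppose that $\mu\in\MM_b(Q)$ satisfies (\ref{eq1.1}) with integrable $f,G,g$, and that for some $L$ and all $k\ge1$,
\begin{equation}
\label{eq1.6}
\|T_k(g)\|_{L^p(0,T;W^{1,p}(\Omega))}\le Lk^{\alpha},\qquad
\|G\ind_{\{|g|\le k\}}\|_{L^{p'}(Q)}\le Lk^{1-\alpha}.
\end{equation}
We show (Theorem \ref{main}) that
\begin{equation}
\label{eq1.7}
\mu_c=-\lim_{k\to\infty}\frac1k\,\mbox{sign}(g)\,\ind_{\{k<|g|<2k\}}\,G\cdot\nabla g\qquad\mbox{weakly}^*.
\end{equation}
Thus $\mu$ is diffuse exactly when this limit is zero. In particular, it is diffuse if the first norm in (\ref{eq1.6}) is $o(k^\alpha)$ or the second is $o(k^{1-\alpha})$. The theorem of \cite{KR}, which we do not use, is contained in the case where both norms are bounded. For all $p$, $d$ and $\alpha$ there are nonzero concentrated measures with a decomposition satisfying (\ref{eq1.6}), so the growth rate is optimal (Example \ref{ex}).

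The choice $\alpha=1/p$ corresponds to (\ref{eq1.4}) and is allowed when $p>2d/(d+1)$. In that range (\ref{eq1.7}) holds for every distributional solution of (\ref{eq1.3}) satisfying (\ref{eq1.4}). If $p\ge d$, then (\ref{eq1.5}) allows every $\alpha\in(0,1)$. If $p<d$, we do not know whether the restriction $\alpha<1/p'+1/d$ is needed. It is used only in Lemma \ref{lem.osc}.

\section{Main result}
\label{sec2}

We shall use two results of Petitta, Ponce and Porretta.

\begin{proposition}
\label{ppp1}
If $\mu\in\MM_b(Q)$ satisfies {\rm(\ref{eq1.1})} and {\rm(\ref{eq1.2})} with $f\in L^1(Q)$ and $g\in L^\infty(Q)$, then $\mu$ is diffuse.
\end{proposition}
\begin{proof}
See \cite[Proposition 3.1]{PPP}.
\end{proof}

\begin{theorem}
\label{ppp2}
Let $\mu\in\MM_b(Q)$ be diffuse and let $\varepsilon>0$. Then there is $w\in L^p(0,T;W^{1,p}_0(\Omega))\cap L^\infty(Q)$ such that $\nu=w_t-\Delta_pw$ belongs to $\MM_b(Q)$ and $\|\mu-\nu\|_{TV}\le\varepsilon$.
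\end{theorem}
\begin{proof}
See \cite[Theorem 1.1]{PPP}.
\end{proof}

From now on $\alpha$ is a fixed number satisfying (\ref{eq1.5}). Unless indicated otherwise, integrals and the norms $\|\cdot\|_q$ refer to Lebesgue measure in $(t,x)$.

\begin{definition}
A pair $(g,G)\in L^1(Q)\times(L^1(Q))^d$ is \emph{admissible} if $T_k(g)\in L^p(0,T;W^{1,p}(\Omega))$ for all $k\ge1$ and (\ref{eq1.6}) holds for some $L$.
\end{definition}

For such a pair, $\nabla g$ denotes the function equal to $\nabla T_k(g)$ on $\{|g|<k\}$ for each $k$. We put
\[
e^{\pm}_k=-\frac1k\,\ind_{\{k<\pm g<2k\}}\,G\cdot\nabla g .
\]
By H\"older's inequality,
\begin{equation}
\label{eq.e}
\|e_k^\pm\|_1\le 2L^2,\quad k\ge1.
\end{equation}
Our first lemma allows us to work with compact supports.

\begin{lemma}
\label{lem.loc}
Let $(g,G)$ be admissible. Let $\zeta=\xi^N$, where $\xi\in C_c^\infty(Q)$, $0\le\xi\le1$, and $N$ is a positive integer with $1-1/N>\alpha$. Then $(\zeta g,\zeta G)$ is admissible.
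\end{lemma}
\begin{proof}
Let $k\ge1$ and $j\ge0$. Where $|\zeta g|\le k$ and $2^jk<|g|\le2^{j+1}k$, we have $\zeta\le2^{-j}$. Since $\alpha>0$,
\[
\|\zeta G\ind_{\{|\zeta g|\le k\}}\|_{p'}\le Lk^{1-\alpha}+L\sum_{j\ge0}2^{-j}(2^{j+1}k)^{1-\alpha}\le Ck^{1-\alpha}.
\]
For $n\ge1$, the function $T_n(g)$ satisfies the first bound in (\ref{eq1.6}). We also have $\zeta+|\nabla\zeta|\le C\zeta^{1-1/N}$. The same splitting, with $T_n(g)$ in place of $g$, therefore gives
\[
\|\nabla T_k(\zeta T_n(g))\|_p\le Ck^\alpha+C\sum_{j\ge0}2^{-j(1-1/N)}(2^{j+1}k)^\alpha\le Ck^\alpha
\]
uniformly in $n$. It remains to let $n\to\infty$ and apply Poincar\'e's inequality.
\end{proof}

Up to and including Proposition \ref{prop.pos} we assume that
\begin{equation}
\label{S}
\begin{gathered}
(g,G)\mbox{ is admissible and vanishes outside a compact subset of }Q,\\
\mu=g_t+\dyw G\in\MM_b(Q).
\end{gathered}
\end{equation}
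We extend $g,G,\mu$ by zero to $\BR\times\BR^d$. Constants $C,c>0$ may depend on these data, but not on the point $(t,y)$ or on the parameters $j,k,m,r,\tau$ below.

The idea is to prove a chain rule for $g$ by mollification, in the spirit of DiPerna and Lions \cite{DL}. The difficulty is that mollification mixes the levels of $g$, while (\ref{eq1.6}) controls $G$ and $\nabla g$ only level by level. We handle this by means of
\[
\omega(r)=\omega(t,y,r)=\fint_{B(y,r)}|g(t,x)-g(t,y)|\,dx .
\]
Let $M$ be the Hardy--Littlewood maximal operator in the space variable. Recall that if $v\in W^{1,1}_{loc}(\BR^d)$, then for a.e. $y$ and all $r>0$,
\begin{equation}
\label{eq.max}
\fint_{B(y,r)}|v(x)-v(y)|\,dx\le Cr\,M|\nabla v|(y).
\end{equation}
This follows by summing Poincar\'e's inequality over the balls $B(y,2^{-i}r)$ (cf. \cite{H}). The next lemma is a substitute for (\ref{eq.max}) that involves only the truncations of $g$.

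\begin{lemma}
\label{lem.osc}
For every $m\ge1$ there is a function $H_m\ge0$ such that $\|H_m\|_p\le Cm^{\alpha-1}$ and, at a.e. point $(t,y)$ of $\{|g|\le m\}$,
\[
\min\{1,\omega(r)/m\}\le rH_m\quad\mbox{for all }r>0.
\]
\end{lemma}
\begin{proof}
By (\ref{eq1.5}) we can choose $q\in(1,\infty)$ and $s\in(1,p)$ with
\[
1/s-1/d<1/q<1-\alpha.
\]
Put $F_l=(M|\nabla T_l(g)|^s)^{1/s}$. By the maximal theorem, $\|F_l\|_p\le Cl^\alpha$ for $l\ge1$. For a large constant $C_0$, set
\[
H_m=C_0\sum_{i\ge2}2^{i/q}\,\frac{F_{2^im}}{2^im}.
\]
Since $1/q+\alpha<1$, we have $\|H_m\|_p\le Cm^{\alpha-1}$.

Let $|g(t,y)|\le m$ and $B=B(y,r)$. We may assume that $rH_m(t,y)<1$. If $C_0$ is large, then (\ref{eq.max}) gives
\begin{equation}
\label{eq.low}
\frac1m\fint_B|T_{4m}(g)(t,x)-g(t,y)|\,dx\le\frac{CrF_{4m}}{m}\le\frac{rH_m}2<\frac12 .
\end{equation}
Hence $|g(t,\cdot)|\le2m$ on at least half of $B$. For $i\ge2$, let $\beta_i$ be the proportion of $B$ on which $|g(t,\cdot)|>2^im$. The function $(|T_{2^im}(g)|-2^{i-1}m)^+$ vanishes on at least half of $B$, so the Sobolev--Poincar\'e inequality with exponents $q$ and $s$ yields
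\[
2^{i-1}m\,\beta_i^{1/q}\le CrF_{2^im}(t,y).
\]
Let $X=\sum_{i\ge2}2^i\beta_i$. If $C_0$ is large, then
\[
X^{1/q}\le\sum_{i\ge2}(2^i\beta_i)^{1/q}\le rH_m/2<1.
\]
Consequently,
\[
\frac1m\fint_B|g-T_{4m}(g)|(t,x)\,dx\le X\le X^{1/q}\le\frac{rH_m}2 .
\]
Adding this to (\ref{eq.low}) completes the proof.
\end{proof}

Given $k\ge1$, we set $m_j=2^{j+2}k$ for $j\ge0$, and
\[
A_0=\{|g|\le m_0\},\qquad A_j=\{m_{j-1}<|g|\le m_j\}\ \ (j\ge1),\qquad h=\sum_{j\ge0}\ind_{A_j}H_{m_j}.
\]
By Lemma \ref{lem.osc} and (\ref{eq1.6}), for every $j\ge0$,
\begin{equation}
\label{eq.h}
\|h\|_p\le Ck^{\alpha-1},\qquad \int_{A_j}|G|h\le C,\qquad
\min\{1,\omega(r)/m_j\}\le rh\ \mbox{ a.e. on }A_j.
\end{equation}

Let $\rho(x)=c_d((1-|x|^2)^+)^2$, normalized to have integral $1$, and let $\rho_r(x)=r^{-d}\rho(x/r)$. We write $v_r$ for the convolution of $v$ with $\rho_r$ in $x$. We write $v_{r,\tau}$ for its further convolution in $t$ with an even, nonnegative, smooth mollifier supported in $[-\tau,\tau]$. For all $a\in\BR$,
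\begin{equation}
\label{eq.a}
|\nabla v_r(t,y)|\le\frac Cr\fint_{B(y,r)}|v(t,x)-a|\,dx,
\end{equation}
and
\begin{equation}
\label{eq.b}
|g_r(t,x)-g(t,y)|\le C\omega(t,y,2r),\quad x\in B(y,r).
\end{equation}
Integrating the identity $(g_{r,\tau})_t=\mu_{r,\tau}-\dyw G_{r,\tau}$ in time and letting $\tau\to0$, we also get
\begin{equation}
\label{eq.c}
\|g_r\|_\infty\le C(r^{-d}+r^{-d-1}).
\end{equation}

We call $\chi:\BR\to\BR$ a \emph{profile} if it is Lipschitz and is constant on each of the intervals $(-\infty,-2]$ and $[2,\infty)$. For a profile $\chi$ and $k\ge1$ we put
\begin{equation}
\label{eq.test}
\phi^r=\big(\chi(g_r/k)\big)_r,\qquad \psi^{r,\tau}=\big(\chi(g_{r,\tau}/k)\big)_{r,\tau}.
\end{equation}
From now on constants may also depend on $\chi$. The following lemma contains the main estimates.

\begin{lemma}
\label{lem.grad}
Let $\chi$ be a profile and let $k\ge1$.
\begin{enumerate}[\rm(i)]
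\item For every $r>0$, $|\nabla\phi^r|\le Ch$ a.e.
\item $\liminf_{r\to0}\int|G||\nabla\phi^r|<\infty$.
\item Assume that $g\ge-1$. If $v$ is a bounded measurable function vanishing on $\{g_r\ge2k\}$, then for every $j\ge1$,
\[
|\nabla v_r|\le C2^{-j/(d+2)}\|v\|_\infty\,h\quad\mbox{a.e. on }A_j.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\ge1$ we have $|g|>m_j/2$ on $A_j$. Hence, by (\ref{eq.h}) and (\ref{eq.b}), there is $c_0>0$ such that for a.e. $(t,y)\in A_j$,
\begin{equation}
\label{eq.far}
rh(t,y)<c_0\quad\Longrightarrow\quad \mbox{sign}(g(t,y))\,g_r(t,\cdot)>m_j/4\ge2k\ \mbox{ on }B(y,r).
\end{equation}

(i) We use (\ref{eq.a}) with $v=\chi(g_r/k)$ and $a=\chi(g(t,y)/k)$. On $A_0$, by (\ref{eq.b}) and (\ref{eq.h}),
\[
|\nabla\phi^r|\le Cr^{-1}\min\{1,\omega(2r)/k\}\le Ch .
\]
On $A_j$ with $j\ge1$, by (\ref{eq.far}),
\begin{equation}
\label{eq.ind}
|\nabla\phi^r|\le Cr^{-1}\ind_{\{rh\ge c_0\}}\le Ch.
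\end{equation}

(ii) We average over the radii $r_n=2^{-n}$. It suffices to show that
\begin{equation}
\label{eq.av}
\sum_{n=1}^N\int|G||\nabla\phi^{r_n}|\le CN,\quad N\ge1 .
\end{equation}
By (i) and (\ref{eq.h}), the set $A_0$ contributes at most $CN$. On $A_j$ with $j\ge1$, summing the first bound in (\ref{eq.ind}) as a geometric series gives $\sum_n|\nabla\phi^{r_n}|\le Ch$. Thus the sets $A_j$ with $1\le j\le(d+1)N$ together contribute at most $CN$.

To treat the remaining sets, take $r=C_1m_j^{-1/(d+1)}$. If $C_1$ is large, then $\|g_r\|_\infty\le m_j/4$ by (\ref{eq.c}), so (\ref{eq.far}) forces $h\ge c_0/r\ge c2^{j/(d+1)}$ a.e. on $A_j$. By (\ref{eq.h}), it follows that $\int_{A_j}|G|\le C2^{-j/(d+1)}$. Since $|\nabla\phi^{r_n}|\le C2^n$, the sets $A_j$ with $j>(d+1)N$ contribute at most
\[
C2^N\sum_{j>(d+1)N}2^{-j/(d+1)}\le C.
\]
This proves (\ref{eq.av}).

(iii) Let $(t,y)\in A_j$, and note that now $g(t,y)>m_j/2$. If $rh<c_0$, then $v(t,\cdot)=0$ on $B(y,r)$ by (\ref{eq.far}), and there is nothing to prove. Assume that $rh\ge c_0$. Consider a point $x\in B(y,r)$ with $g_r(t,x)<2k$, and put
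\[
\delta=1-|x-y|/r,\qquad \ell=\min\{1/(8h),\,\delta r/2\}.
\]
By (\ref{eq.h}), $\omega(\ell)\le m_j/8$, so the mean of $g(t,\cdot)$ over $B(y,\ell)$ is at least $3m_j/8$. On this ball, $\rho_r(x-\cdot)\ge c\delta^2r^{-d}$. Since $g+1\ge0$ everywhere,
\[
3k\ge g_r(t,x)+1\ge c\,\delta^2(\ell/r)^dm_j .
\]
Therefore $\min\{1/(rh),\delta\}\le\gamma_j$, where $\gamma_j=C2^{-j/(d+2)}$.

If $1/(rh)\le\gamma_j$, then $|\nabla v_r|\le C\|v\|_\infty/r\le C\gamma_j\|v\|_\infty h$. Otherwise every $x$ as above satisfies $\delta\le\gamma_j$. Then $v(t,\cdot)$ vanishes in $B(y,r)$ outside a shell of relative volume at most $d\gamma_j$, and (\ref{eq.a}) with $a=0$ gives
\[
|\nabla v_r|\le C\gamma_j\|v\|_\infty/r\le Cc_0^{-1}\gamma_j\|v\|_\infty h .\qedhere
\]
\end{proof}

In the limits below we first let $\tau\to0$ and then $r\to0$. We write $o(\tau,r)$ for any quantity with $\lim_{r\to0}\limsup_{\tau\to0}|o(\tau,r)|=0$. The first limit is always justified in the same way. If functions $z^\tau$ are uniformly bounded and tend to $z$ in $L^1_{loc}$, then for fixed $r$ the gradients $\nabla(z^\tau)_{r,\tau}$ are uniformly bounded and tend to $\nabla z_r$ in $L^1_{loc}$. Hence
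\begin{equation}
\label{eq.tau}
\lim_{\tau\to0}\int F\cdot\nabla(z^\tau)_{r,\tau}=\int F\cdot\nabla z_r\quad\mbox{for every }F\in(L^1(Q))^d.
\end{equation}

\begin{lemma}
\label{lem.id}
Let $\chi$ be a profile, $k\ge1$ and $\Theta_k(s)=\int_0^s\chi(a/k)\,da$. Then for every $\eta\in C_c^\infty(Q)$,
\[
\int\eta\,\psi^{r,\tau}d\mu=-\int\Theta_k(g)\eta_t-\int\chi(g/k)\,G\cdot\nabla\eta-\int\eta\,G\cdot\nabla\phi^r+o(\tau,r).
\]
\end{lemma}
\begin{proof}
Put $z^\tau=\chi(g_{r,\tau}/k)$ and $z=\chi(g_r/k)$. We test the equation in (\ref{S}) with $(\eta z^\tau)_{r,\tau}$, which belongs to $C^1_c(Q)$ for small $r,\tau$. Since the mollifiers are even and $z^\tau(g_{r,\tau})_t=(\Theta_k(g_{r,\tau}))_t$, we obtain
\[
\int(\eta z^\tau)_{r,\tau}\,d\mu=-\int\Theta_k(g_{r,\tau})\eta_t-\int G\cdot\nabla(\eta z^\tau)_{r,\tau}.
\]
The integrand on the left differs from $\eta\psi^{r,\tau}$ by $O(r+\tau)$, uniformly on $Q$. Moreover, $\Theta_k(g_{r,\tau})\to\Theta_k(g)$ in $L^1$. By (\ref{eq.tau}), the last integral tends to $\int G\cdot\nabla(\eta z)_r$ as $\tau\to0$. We have $\nabla(\eta z)_r=\eta\nabla\phi^r+R^r$, where
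\[
R^r(t,y)=\int_{\BR^d}\nabla\rho_r(y-x)\,(\eta(t,x)-\eta(t,y))\,z(t,x)\,dx .
\]
The functions $R^r$ are uniformly bounded, and by (\ref{eq.b}),
\[
|R^r-\chi(g/k)(\nabla\eta)_r|\le C\|\nabla\eta\|_\infty\,\omega(2r).
\]
The right-hand side tends to zero a.e. as $r\to0$. By dominated convergence, $\int G\cdot R^r\to\int\chi(g/k)G\cdot\nabla\eta$.
\end{proof}

Fix a smooth function $\bar\chi:\BR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $P(s)=s\bar\chi(s)$. The next result will reduce the problem to functions bounded from below. It is an analogue of the fact that $\Delta u^+$ is locally a measure whenever $\Delta u$ is (see \cite{BP}).

\begin{proposition}
\label{prop.kato}
Assume {\rm(\ref{S})}. Then $(P(g))_t+\dyw(P'(g)G)\in\MM_b(Q)$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem.id} with $\chi=P'$ and $k=1$. For every $\eta\in C_c^\infty(Q)$ we get
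\[
\Big|\int P(g)\eta_t+\int P'(g)G\cdot\nabla\eta\Big|
\le\|\eta\|_\infty\Big(\|P'\|_\infty\|\mu\|_{TV}+\liminf_{r\to0}\int|G||\nabla\phi^r|\Big).
\]
The last factor is finite by Lemma \ref{lem.grad}(ii).
\end{proof}

\begin{proposition}
\label{prop.pos}
Assume {\rm(\ref{S})} and $g\ge-1$. Then $\int\eta e_k^+\to\int\eta\,d\mu_c$ as $k\to\infty$, for every $\eta\in C_c(Q)$.
\end{proposition}
\begin{proof}
We use the profile $\chi(s)=\min\{(s-1)^+,1\}$, for which $G\cdot\nabla(\chi(g/k))=-e_k^+$.

\emph{Step 1: the chain rule.} Fix $k\ge1$ and $\eta\in C^\infty_c(Q)$. As $r\to0$, $\phi^r\to\chi(g/k)$ in $L^1$. By Lemma \ref{lem.grad}(i), it follows that $\nabla\phi^r\to\nabla(\chi(g/k))$ weakly in $L^p$. For each $J$, the field $G$ belongs to $L^{p'}$ on $A_0\cup\dots\cup A_J$. On the remaining sets, Lemma \ref{lem.grad}(iii) with $v=1-\chi(g_r/k)$ and (\ref{eq.h}) give
\[
\sum_{j>J}\int_{A_j}|G||\nabla\phi^r|\le C2^{-J/(d+2)}
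\]
uniformly in $r$. Hence $\int\eta\,G\cdot\nabla\phi^r\to-\int\eta e_k^+$.

The functions $\psi^{r,\tau}$ are continuous and take values in $[0,1]$. For each $r$, take a weak${}^*$ cluster point of $\psi^{r,\tau}$ in $L^\infty(Q;|\mu|)$ as $\tau\to0$. Then take a weak${}^*$ cluster point $\theta_k$ of these functions as $r\to0$. We have $0\le\theta_k\le1$ and, by Lemma \ref{lem.id},
\begin{equation}
\label{eq.chain}
\theta_k\mu=(\Theta_k(g))_t+\dyw(\chi(g/k)G)+e_k^+ .
\end{equation}

\emph{Step 2: $\theta_k\mu_c=\mu_c$.} Subtracting (\ref{eq.chain}) from the equation in (\ref{S}), we get
\[
(1-\theta_k)\mu=(g-\Theta_k(g))_t+\dyw\big((1-\chi(g/k))G\big)-e_k^+ .
\]
Since $g\ge-1$, the function $g-\Theta_k(g)$ is a Lipschitz function of $T_{2k}(g)$. It has compact support, so it belongs to $L^p(0,T;V)\cap L^\infty(Q)$. Also, $(1-\chi(g/k))G\in(L^{p'}(Q))^d$. By Proposition \ref{ppp1}, $(1-\theta_k)\mu$ is diffuse, which means that $(1-\theta_k)\mu_c=0$.

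\emph{Step 3: $\int\theta_k\,d|\mu_d|\to0$.} Let $\varepsilon>0$. Take $w$ and $\nu$ from Theorem \ref{ppp2}, applied to the diffuse measure $|\mu_d|$, and extend $w$ by zero. Constants $C_w$ may depend on $w$, but not on $k,r,\tau$. Let $\bar\psi^{r,\tau}$ be defined by (\ref{eq.test}) with the profile $\bar\chi$. Then $\psi^{r,\tau}\le\bar\psi^{r,\tau}\le1$, and $\bar\psi^{r,\tau}\in C_c^1(Q)$ for small $r,\tau$. Therefore
\begin{equation}
\label{eq.I}
\int\psi^{r,\tau}d|\mu_d|\le\varepsilon+\int\bar\psi^{r,\tau}d\nu=\varepsilon+I_1-I_2,
\end{equation}
where
\[
I_1=\int|\nabla w|^{p-2}\nabla w\cdot\nabla\bar\psi^{r,\tau},\qquad I_2=\int w\,(\bar\psi^{r,\tau})_t .
\]
By (\ref{eq.tau}), Lemma \ref{lem.grad}(i) and (\ref{eq.h}),
\[
\limsup_{\tau\to0}|I_1|\le C\|\nabla w\|_p^{p-1}\|h\|_p\le C_wk^{\alpha-1}.
\]
To estimate $I_2$, put $v^\tau=w_{r,\tau}\,\bar\chi'(g_{r,\tau}/k)$ and $v=w_r\,\bar\chi'(g_r/k)$. By (\ref{S}),
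\[
kI_2=\int v^\tau(g_{r,\tau})_t=\int(v^\tau)_{r,\tau}\,d\mu+\int G\cdot\nabla(v^\tau)_{r,\tau},
\]
so (\ref{eq.tau}) yields
\[
\limsup_{\tau\to0}k|I_2|\le C_w+\int|G||\nabla v_r| .
\]
On the sets $A_j$ with $j\ge1$, Lemma \ref{lem.grad}(iii) applies to $v$. If $(t,y)\in A_0$, take $a=w(t,y)\bar\chi'(g(t,y)/k)$. By (\ref{eq.max}) and (\ref{eq.b}), for $x\in B(y,r)$ we have
\[
|v(t,x)-a|\le CrM|\nabla w|(t,y)+C\|w\|_\infty\min\{1,\omega(2r)/k\}.
\]
Thus $|\nabla v_r|\le CM|\nabla w|+C_wh$ on $A_0$, by (\ref{eq.a}) and (\ref{eq.h}). Altogether,
\[
\int|G||\nabla v_r|\le C\|G\ind_{A_0}\|_{p'}\|\nabla w\|_p+C_w\sum_{j\ge0}2^{-j/(d+2)}\int_{A_j}|G|h\le C_wk^{1-\alpha}.
\]
Passing to the cluster points in (\ref{eq.I}), we conclude that
\[
\int\theta_k\,d|\mu_d|\le\varepsilon+C_w(k^{\alpha-1}+k^{-\alpha}).
\]
Since $0<\alpha<1$ and $\varepsilon$ is arbitrary, the claim of Step 3 follows.

By Steps 2 and 3, $\theta_k\mu\to\mu_c$ in total variation. By dominated convergence, $\Theta_k(g)\to0$ and $\chi(g/k)G\to0$ in $L^1$. Hence (\ref{eq.chain}) shows that $e_k^+\to\mu_c$ in the sense of distributions, and (\ref{eq.e}) extends this convergence to test functions in $C_c(Q)$.
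\end{proof}

We now drop assumption (\ref{S}).

\begin{theorem}
\label{main}
Let $p>1$ and let $\alpha$ satisfy {\rm(\ref{eq1.5})}. Suppose that $\mu\in\MM_b(Q)$ satisfies {\rm(\ref{eq1.1})} in the sense of distributions, where $f\in L^1(Q)$ and $(g,G)$ is admissible. Then there are concentrated measures $\lambda_+,\lambda_-\in\MM_b(Q)$ such that
\[
-\lim_{k\to\infty}\frac1k\int_{\{k<\pm g<2k\}}\eta\,G\cdot\nabla g\,dt\,dx=\int_Q\eta\,d\lambda_\pm,\quad\eta\in C_c(Q),
\]
and
\[
\mu_c=\lambda_+-\lambda_- .
\]
In particular, $\mu$ is diffuse if and only if $\lambda_+=\lambda_-$.
\end{theorem}
\begin{proof}
Suppose first that (\ref{S}) holds. Put
\[
(g_1,G_1)=(P(g),P'(g)G),\qquad (g_2,G_2)=(g_1-g,G_1-G).
\]
Both pairs have compact support in $Q$, and $g_1,g_2\ge-1$. They are admissible, because for $k\ge1$,
\[
T_k(g_1)=P(T_k(g)),\quad T_k(g_2)=P(T_k(g))-T_k(g),\quad |G_i|\ind_{\{|g_i|\le k\}}\le C|G|\ind_{\{|g|\le k\}}.
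\]
Let $\mu_i=(g_i)_t+\dyw G_i$. By Proposition \ref{prop.kato}, $\mu_1\in\MM_b(Q)$, and hence $\mu_2=\mu_1-\mu\in\MM_b(Q)$. We have $(g_1,G_1)=(g,G)$ on $\{g_1>1\}=\{g>1\}$, and $(g_2,G_2)=(-g,-G)$ on $\{g_2>1\}=\{g<-1\}$. Proposition \ref{prop.pos}, applied to each pair, therefore shows that $e_k^+\to(\mu_1)_c$ and $e_k^-\to(\mu_2)_c$ weakly${}^*$. Since $\mu_c=(\mu_1)_c-(\mu_2)_c$, the theorem holds in this case.

In general, let $D$ be an open set with $\bar D\subset Q$, and choose $\zeta$ as in Lemma \ref{lem.loc} with $\zeta=1$ on $D$. The pair $(\zeta g,\zeta G)$ satisfies (\ref{S}) with the measure
\[
(\zeta g)_t+\dyw(\zeta G)=\zeta\mu+(g\zeta_t+G\cdot\nabla\zeta-\zeta f).
\]
Integrable functions are diffuse measures, so the concentrated part of this measure is $\zeta\mu_c$. By the first part of the proof, the restrictions of $e_k^\pm$ to $D$ converge weakly${}^*$ to concentrated measures whose difference is the restriction of $\mu_c$ to $D$. To conclude, we exhaust $Q$ by a sequence of such sets $D$ and use (\ref{eq.e}) and the countable subadditivity of $\capa_p$.
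\end{proof}

\begin{corollary}
\label{cor1}
Under the assumptions of Theorem \ref{main},
\[
\|\mu_c\|_{TV}\le\liminf_{k\to\infty}\frac1k\int_{\{k<|g|<2k\}}|G\cdot\nabla g|\,dt\,dx .
\]
In particular, $\mu$ is diffuse if
\begin{equation}
\label{eq.small}
\liminf_{k\to\infty}\frac1k\,\|\nabla T_k(g)\|_p\,\|G\ind_{\{|g|\le k\}}\|_{p'}=0 .
\end{equation}
\end{corollary}
\begin{proof}
Use the weak${}^*$ lower semicontinuity of the total variation and H\"older's inequality.
\end{proof}

A pair satisfying (\ref{eq1.2}) is admissible for every $\alpha$ and satisfies (\ref{eq.small}). Thus Corollary \ref{cor1} contains \cite[Theorem 2.6]{KR} for all $p>1$. Together with \cite[Theorem 2.28]{DPP}, it shows that $\mu\in\MM_b(Q)$ is diffuse if and only if it has a decomposition (\ref{eq1.1}) with $f\in L^1(Q)$ and an admissible pair satisfying (\ref{eq.small}).

\begin{corollary}
\label{cor2}
Let $p>2d/(d+1)$ and $\mu\in\MM_b(Q)$. Assume that $u\in L^1(Q)$ satisfies {\rm(\ref{eq1.4})}, that $|\nabla u|^{p-1}\in L^1(Q)$, and that {\rm(\ref{eq1.3})} holds in the sense of distributions. Then for every $\eta\in C_c(Q)$,
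\[
\int_Q\eta\,d\mu_c=\lim_{k\to\infty}\frac1k\int_{\{k<|u|<2k\}}\eta\,{\rm sign}(u)\,|\nabla u|^p\,dt\,dx .
\]
In particular, $\mu$ is diffuse if $\|\nabla T_k(u)\|_p^p=o(k)$. If $u$ is bounded from below, then $\mu_c\ge0$, and $\mu$ is diffuse if and only if $k^{-1}\ind_{\{k<u<2k\}}|\nabla u|^p\to0$ in $L^1_{loc}(Q)$.
\end{corollary}
\begin{proof}
The number $\alpha=1/p$ satisfies (\ref{eq1.5}), and for this $\alpha$ the pair $(u,-|\nabla u|^{p-2}\nabla u)$ is admissible. Apply Theorem \ref{main}.
\end{proof}

Our final example shows that (\ref{eq.small}) cannot be weakened to boundedness of the same quantity.

\begin{example}
\label{ex}
Let $p>1$, $d\ge1$, and let $\alpha$ satisfy (\ref{eq1.5}). We may assume that $0\in\Omega$. Let $\varphi=\varphi_0^N$, where $\varphi_0\in C_c^\infty(\BR)$ and $N$ is a positive odd integer with $1-1/N>\alpha$. Then $|\varphi'|\le C|\varphi|^{1-1/N}$. Fix $t_0\in(0,T)$ and put
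\[
b=(2-\alpha)p-1>0,\qquad \ell=\ell(t)=(t-t_0)^{1/b}.
\]
Set $g=0$ and $G=0$ for $t\le t_0$, and for $t>t_0$ set
\[
g(t,x)=\frac1\ell\,\varphi\Big(\frac{x_1}\ell\Big),\qquad G(t,x)=\Big(\frac{\ell'x_1}{\ell}\,g(t,x),0,\dots,0\Big).
\]
These functions are integrable on $Q$, and $g_t+\dyw G=0$ for $t>t_0$. Letting $t\downarrow t_0$, we find that
\[
g_t+\dyw G=\Big(\int_\BR\varphi\Big)\sigma\quad\mbox{in }Q,
\]
where $\sigma$ is the $(d-1)$-dimensional Hausdorff measure on $\{t_0\}\times\{x\in\Omega:x_1=0\}$. This measure is concentrated, because $\capa_p(\{t_0\}\times B)=0$ for every Borel set $B\subset\Omega$ of Lebesgue measure zero (see \cite[Theorem 2.15]{DPP}).

Using $dt=b\ell^{b-1}d\ell$ and the substitution $x_1=\ell s$, we obtain
\begin{align*}
\|\nabla T_k(g)\|_p^p&\le C\int_0^\infty\ell^{-\alpha p}\min\{1,k\ell\}^{p(1-1/N)}\,\frac{d\ell}\ell\le Ck^{\alpha p},\\
\|G\ind_{\{|g|\le k\}}\|_{p'}^{p'}&\le C\int_0^\infty\ell^{-(1-\alpha)p'}\min\{1,k\ell\}^{p'}\,\frac{d\ell}\ell\le Ck^{(1-\alpha)p'},\\
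\|g\|_p^p&\le C\int_0^{\ell(T)}\ell^{(1-\alpha)p}\,\frac{d\ell}\ell<\infty .
\end{align*}
Thus $(g,G)$ is admissible. If $\int_\BR\varphi\ne0$, it is a decomposition of a nonzero concentrated measure.

The same computation applies to the positive and negative parts $\varphi^\pm$ of $\varphi$, and Theorem \ref{main} then gives $\lambda_\pm=(\int_\BR\varphi^\pm)\sigma$. Hence, for a general admissible pair, $\mu$ determines only the difference $\lambda_+-\lambda_-$. We do not know whether $\lambda_+$ and $\lambda_-$ must be mutually singular in the setting of Corollary \ref{cor2}.
\end{example}

\end{document}
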